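\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Mult}{\mathbf{Mult}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\spn}{span}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[A Finite Rank Criterion for Multiplicative Representations]
{A Finite Rank Criterion\\ for Multiplicative Representations\\ of the Free Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Iozzi, Kuhn and Steger proved that the class $\Mult(\Gamma)$ of multiplicative
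representations of a free group $\Gamma$ does not depend on the free generators, that it is
preserved by restriction to and induction from subgroups of finite index, and that each of its
members is a finite sum of representations coming from irreducible matrix systems. We give a
short self-contained proof of these results.

The main tool is a description of $\Mult(\Gamma)$ by a finite rank condition in which no
generators appear. It also shows that one may induce from any nontrivial finitely generated
subgroup.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $\Gamma$ is a nontrivial free group of finite rank. In \cite{KS}, Kuhn and
Steger attached a unitary representation of $\Gamma$, called \emph{multiplicative}, to every
irreducible \emph{matrix system with inner products}. Such a system is a finite collection of
vector spaces, linear maps and positive forms, indexed by a symmetric set $A$ of free generators
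(see \S\,\ref{sec:recall}). Iozzi, Kuhn and Steger \cite{IKS} dropped the irreducibility
assumption and proved three theorems on the resulting class $\Mult(\Ff_A)$, which they applied in
\cite{IKSv} to virtually free groups. We give a new proof of all three.

The first theorem reduces general systems to irreducible ones.

\begin{theoremintro}\label{thm:1}
The representation constructed from a matrix system with inner products $(V_a,H_{ba},B_a)$ is the
orthogonal direct sum of the representations constructed from finitely many irreducible invariant
subsystems, mutually orthogonal with respect to $(B_a)$.
\end{theoremintro}

The second allows one to write $\Mult(\Gamma)$ in place of $\Mult(\Ff_A)$.

\begin{theoremintro}\label{thm:2}
For any two symmetric sets $A$, $A'$ of free generators of $\Gamma$ one has
$\Mult(\Ff_A)=\Mult(\Ff_{A'})$. This class is invariant under $\Aut(\Gamma)$ and under finite
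direct sums.
\end{theoremintro}

The third concerns subgroups. In \cite{IKS} both parts are stated for finite index.

\begin{theoremintro}\label{thm:3}
Let $\Gamma'$ be a nontrivial finitely generated subgroup of $\Gamma$.
\begin{enumerate}
\item If $\Gamma'$ has finite index, restriction maps $\Mult(\Gamma)$ into $\Mult(\Gamma')$.
\item Whatever the index, unitary induction maps $\Mult(\Gamma')$ into $\Mult(\Gamma)$.
\end{enumerate}
\end{theoremintro}

In \cite{IKS}, Theorem~\ref{thm:1} is deduced from Perron--Frobenius theory. Change of generators,
restriction and induction are handled by three separate constructions. Each time, new matrices are
read off from the relative position of two trees, and then compatibility and unitarity have to be
verified. We use neither Perron--Frobenius theory nor a comparison of trees, and we construct a
matrix system only once.

To this end we regard a multiplicative representation as a \emph{boundary representation}: besides
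the unitaries $\pi(g)$, it carries a projection $P(S)$ for every almost invariant set
$S\subseteq\Gamma$ (see \S\,\ref{subsec:boundary}).

\begin{theoremintro}\label{thm:4}
Let $A$ be any symmetric set of free generators of $\Gamma$. A boundary representation
$(\pi,P,\mcH)$ is equivalent to one constructed from a matrix system with inner products indexed by
$A$ if and only if there is a finite dimensional subspace $E\subseteq\mcH$ such that
$\pi(\Gamma)E$ spans a dense subspace and
\[
\dim\spn\{P(S)\pi(g)v:\ g\in\Gamma\setminus S,\ v\in E\}<\infty
\]
for every almost invariant set $S$.
\end{theoremintro}

The condition does not mention $A$, and this is Theorem~\ref{thm:2}. A few lines suffice to carry it
through restriction and induction. Our equivalences all respect $P$, so the versions of the three
theorems for boundary representations, discussed in \cite{IKSv}, are obtained at the same time.

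To our knowledge Theorem~\ref{thm:4} is new, but the ideas around it have precedents. Extracting
matrices from a finite rank condition is the method of Kronecker's theorem on Hankel matrices and
of its noncommutative versions \cite{BR}; on the free group the closest instance is the rationality
criterion conjectured by Connes and proved by Duchamp and Reutenauer \cite{DR}. Recovering a
representation from a finite dimensional co-invariant subspace is the principle behind the finitely
correlated representations of the Cuntz algebras \cite{BJ,DKS}. Our proof of Theorem~\ref{thm:1}
follows the plan used for those representations by Davidson, Kribs and Shpigel:
Lemma~\ref{lem:meet} is an analogue, for reducing subspaces, of \cite[Corollary~4.2]{DKS} (see
\cite{BDZ} for Cuntz--Krieger algebras). Almost invariant sets come from the theory of ends
\cite{Co}. None of these results is used below. The only outside fact we need is the
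Nielsen--Schreier theorem: subgroups of $\Gamma$ are free, and those of finite index have finite
rank.

\section{Multiplicative Representations}\label{sec:recall}

We recall the construction of \cite{KS,IKS}. Let $A=A^{-1}$ be a symmetric set of free generators of
$\Gamma$; the letters $a,b$ range over $A$. For $x\neq e$ let $|x|$ be the length of the reduced
word for $x$, let $t(x)$ be its last letter, and put $\bar x=x\,t(x)^{-1}$. The \emph{cone} $C(x)$,
of \emph{level} $|x|$, is the set of reduced words beginning with $x$.

The Cayley graph, with edges $\{x,xa\}$, is a tree. Deleting the edge $\{\bar x,x\}$ leaves two
components, and $C(x)$ is the one that misses $e$. Translating by $g$, we get
\begin{equation}\label{eq:cone}
g^{-1}\notin C(x)\ \Longrightarrow\ gC(x)=C(gx),\quad \overline{gx}=g\bar x,\quad t(gx)=t(x).
\end{equation}
This applies whenever $|g|<|x|$. It also gives $C(x)=\bar x\,C(t(x))$, and hence
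\begin{equation}\label{eq:split}
C(a)=\{a\}\sqcup\bigsqcup_{b\neq a^{-1}}aC(b).
\end{equation}

\begin{definition}
A \emph{matrix system with inner products} $(V_a,H_{ba},B_a)$ consists of finite dimensional complex
vector spaces $V_a$, inner products $B_a$ on them, and linear maps $H_{ba}:V_a\to V_b$, such that
$H_{ba}=0$ for $ab=e$ and
\begin{equation}\label{eq:compat}
B_a(v,v)=\sum_b B_b(H_{ba}v,H_{ba}v)\qquad(v\in V_a).
\end{equation}
An \emph{invariant subsystem} is a family of subspaces $W_a\subseteq V_a$ with
$H_{ba}W_a\subseteq W_b$ for all $a,b$. A nonzero system is \emph{irreducible} if its only invariant
subsystems are zero and itself.
\end{definition}

A function $f:\Gamma\to\bigoplus_aV_a$ is \emph{multiplicative} if there is $N\geq1$ such that
\begin{equation}\label{eq:mult}
f(x)\in V_{t(x)},\qquad f(xb)=H_{b\,t(x)}f(x)\qquad\text{for }|x|\geq N,\ b\neq t(x)^{-1}.
\end{equation}
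Let $\mcH^\infty$ be the space of these functions, modulo those with finite support. For $x\neq e$
and $v\in V_{t(x)}$, the \emph{shadow} $\mu[x,v]$ is the function that vanishes off $C(x)$, equals
$v$ at $x$, and satisfies \eqref{eq:mult} with $N=|x|$. For $f,f'\in\mcH^\infty$ and all large $n$,
\begin{equation}\label{eq:expand}
f=\sum_{|x|=n}\mu[x,f(x)],\qquad
\langle f,f'\rangle:=\sum_{|x|=n}B_{t(x)}\big(f(x),f'(x)\big).
\end{equation}
By \eqref{eq:compat} the second sum does not depend on $n$. It is an inner product, for which shadows
on disjoint cones are orthogonal. Let $\mcH$ be the completion of $\mcH^\infty$.

Put $(\pi(g)f)(x)=f(g^{-1}x)$. By \eqref{eq:cone},
\begin{equation}\label{eq:shadow}
\pi(g)\mu[x,v]=\mu[gx,v]\quad\text{if }g^{-1}\notin C(x),\qquad
\mu[x,v]=\pi(\bar x)\mu[t(x),v].
\end{equation}
Taking $n>|g|$ in \eqref{eq:expand} shows that $\pi(g)$ preserves $\mcH^\infty$ and its inner
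product. Thus $\pi$ extends to a unitary representation on $\mcH$.

\begin{definition}
$\Mult(\Ff_A)$ is the class of unitary representations of $\Gamma$ that are unitarily equivalent to
one constructed in this way from a system indexed by $A$.
\end{definition}

\begin{remark}
The definition in \cite{IKS} also names a dense subspace, which is the preimage of $\mcH^\infty$
under the equivalence; we keep track of it in Remark~\ref{rem:dense}. Allowing semidefinite forms
$B_a$ gives nothing new. By \eqref{eq:compat} their null spaces form an invariant subsystem, and
dividing by it does not change the Hilbert space.
\end{remark}

\section{Preliminary Results}

\subsection{Almost Invariant Sets and Boundary Representations}\label{subsec:boundary}

A set $S\subseteq\Gamma$ is \emph{almost invariant} if the symmetric difference $S\triangle Sg$ is
finite for every $g\in\Gamma$. These sets form a Boolean algebra $\mcA(\Gamma)$, which contains the
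finite sets and is stable under left translation.

\begin{lemma}\label{lem:ai}
A set $S$ is almost invariant if and only if, for all large $n$, each cone of level $n$ lies in $S$
or in its complement. In particular, cones are almost invariant, and every almost invariant set is a
disjoint union of a finite set and finitely many cones.
\end{lemma}

\begin{proof}
Since $S\triangle Sgh\subseteq(S\triangle Sg)h\cup(S\triangle Sh)$, it is enough to test almost
invariance on generators. So $S\in\mcA(\Gamma)$ exactly when only finitely many edges join $S$ to
its complement. In that case cones of large level contain none of these edges, and cones are
connected. Conversely, for fixed $n$, all but finitely many edges lie within a cone of level $n$.
\end{proof}

\begin{definition}\label{def:boundary}
A \emph{boundary representation} $(\pi,P,\mcH)$ of $\Gamma$ is a unitary representation $\pi$ on
$\mcH$ together with orthogonal projections $P(S)$, $S\in\mcA(\Gamma)$, such that
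\begin{enumerate}
\item $P(\Gamma)=I$, and $P(S)=0$ if $S$ is finite;
\item $P(S\cap T)=P(S)P(T)$, and $P(S\cup T)=P(S)+P(T)$ if $S\cap T=\emptyset$;
\item $\pi(g)P(S)=P(gS)\pi(g)$.
\end{enumerate}
An \emph{equivalence} is a unitary operator intertwining both $\pi$ and $P$.
\end{definition}

This definition involves no generators. By Lemma~\ref{lem:ai}, $\mcA(\Gamma)$ modulo finite sets is
the algebra of clopen subsets of $\partial\Gamma$, so these are the usual representations of
$\Gamma\ltimes\mathcal{C}(\partial\Gamma)$. When $A$ is fixed we write $P_x$ for $P(C(x))$.

A multiplicative representation becomes a boundary representation on setting $P(S)f=\one_Sf$ for
$f\in\mcH^\infty$. Indeed, by Lemma~\ref{lem:ai}, for large $n$ this operator deletes the terms with
$x\notin S$ from the orthogonal expansion \eqref{eq:expand}. It therefore extends to an orthogonal
projection of $\mcH$, and (1)--(3) are clear on $\mcH^\infty$.

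\subsection{The Finite Rank Criterion}

Given a boundary representation, a subspace $E\subseteq\mcH$ and $S\in\mcA(\Gamma)$, put
\[
E_S:=\spn\{P(S)\pi(g)v:\ g\in\Gamma\setminus S,\ v\in E\}.
\]

\begin{definition}
A \emph{core} is a finite dimensional subspace $E$ such that $\pi(\Gamma)E$ spans a dense subspace of
$\mcH$ and $E_S$ is finite dimensional for every $S\in\mcA(\Gamma)$.
\end{definition}

The next two propositions are the two halves of Theorem~\ref{thm:4}.

\begin{proposition}\label{prop:core}
In the boundary representation constructed from $(V_a,H_{ba},B_a)$, the space
$E=\spn\{\mu[a,v]:a\in A,\ v\in V_a\}$ is a core.
\end{proposition}

\begin{proof}
By \eqref{eq:shadow} the translates of $E$ span $\mcH^\infty$. Each $f\in E$ satisfies
\eqref{eq:mult} with $N=1$, so $P_yf=\mu[y,f(y)]$ for all $y\neq e$. If $g\notin C(x)$, then
\eqref{eq:cone} and \eqref{eq:shadow}, applied to $g^{-1}$, give
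\[
P_x\pi(g)f=\pi(g)P_{g^{-1}x}f=\pi(g)\,\mu[g^{-1}x,f(g^{-1}x)]=\mu[x,f(g^{-1}x)].
\]
Now write $S\in\mcA(\Gamma)$ as the disjoint union of a finite set and cones
$C(x_1),\dots,C(x_m)$. Then $P(S)=\sum_iP_{x_i}$, and an element $g\notin S$ lies in none of these
cones. Hence
\begin{equation}\label{eq:bound}
E_S\subseteq\sum_{i=1}^m\big\{\mu[x_i,v]:\ v\in V_{t(x_i)}\big\},
\end{equation}
which is finite dimensional.
\end{proof}

\begin{proposition}\label{prop:system}
Let $(\pi,P,\mcH)$ be a boundary representation with a core $E$, and let $A$ be any symmetric set of
free generators. Put
\[
V_a:=E_{C(a)},\qquad H_{ba}:=P_b\,\pi(a^{-1})\big|_{V_a}\quad(ab\neq e),
\]
and let $B_a$ be the restriction to $V_a$ of the inner product of $\mcH$. Then $(V_a,H_{ba},B_a)$ is
a matrix system with inner products, and its boundary representation $(\pi_V,P_V,\mcH_V)$ is
equivalent to $(\pi,P,\mcH)$.
\end{proposition}

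\begin{proof}
\emph{The system.} The spaces $V_a$ are finite dimensional because $E$ is a core. Let $ab\neq e$,
$g\notin C(a)$ and $v\in E$. Since $C(b)\subseteq a^{-1}C(a)$, we have $a^{-1}g\notin C(b)$ and
\[
P_b\,\pi(a^{-1})\,P_a\pi(g)v=P_b\,P\big(a^{-1}C(a)\big)\pi(a^{-1}g)v=P_b\,\pi(a^{-1}g)v\in V_b .
\]
So $H_{ba}$ maps $V_a$ into $V_b$. For $w\in V_a$ we have $w=P_aw$, and \eqref{eq:split} gives
\begin{equation}\label{eq:step}
w=\sum_{b\neq a^{-1}}P\big(aC(b)\big)w=\sum_{b\neq a^{-1}}\pi(a)H_{ba}w .
\end{equation}
The terms are mutually orthogonal, so \eqref{eq:compat} is the theorem of Pythagoras.

\emph{The equivalence.} For $f\in\mcH_V^\infty$ and $n$ large define
\[
Uf:=\sum_{|x|=n}\pi(\bar x)f(x).
\]
By \eqref{eq:step} and \eqref{eq:mult}, $\pi(\bar x)f(x)=\sum_{b\neq t(x)^{-1}}\pi(x)f(xb)$. Hence the
sum does not depend on $n$, and in particular
\[
U\mu[x,w]=\pi(\bar x)w .
\]
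This vector lies in the range of $P_x$, because $\bar x\,C(t(x))=C(x)$. The terms of $Uf$ are
therefore orthogonal, and by \eqref{eq:expand} $U$ extends to an isometry $\mcH_V\to\mcH$.

Fix $g\in\Gamma$ and $S\in\mcA(\Gamma)$. The shadows $\mu[x,w]$ such that $|x|>|g|$ and $C(x)$ lies in
$S$ or in its complement span $\mcH_V^\infty$. For such a shadow, \eqref{eq:cone} and
\eqref{eq:shadow} give
\[
U\pi_V(g)\mu[x,w]=U\mu[gx,w]=\pi(g\bar x)w=\pi(g)U\mu[x,w].
\]
Moreover $UP_V(S)\mu[x,w]$ and $P(S)U\mu[x,w]$ both equal $U\mu[x,w]$ if $C(x)\subseteq S$, and both
vanish otherwise. So $U$ intertwines the two boundary representations.

Finally, $U\mcH_V^\infty$ contains every $V_a$. It thus contains each $v\in E$, since
$v=\sum_aP_av$ and $P_av\in V_a$ (take $g=e$ in the definition of $E_{C(a)}$). The range of $U$ is
closed, $\pi$-invariant and contains $E$, so it is all of $\mcH$.
\end{proof}

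\section{Stability Under Orthogonal Decomposition}

In this section $(\pi,P,\mcH)$ is constructed from a system $(V_a,H_{ba},B_a)$. An invariant
subsystem $W=(W_a)$, with the restricted maps and forms, is again a system with inner products. Its
representation space $\mcH_W$ is a closed subspace of $\mcH$, invariant under $\pi$ and $P$. We call
$W$ and $W'$ \emph{orthogonal} if $B_a(W_a,W'_a)=0$ for all $a$. In that case
$\mcH_W\perp\mcH_{W'}$ by \eqref{eq:expand}.

\begin{lemma}\label{lem:meet}
Let $\mcK\neq0$ be a closed subspace of $\mcH$ invariant under $\pi$ and $P$. Then the spaces
$K_a=\{v\in V_a:\mu[a,v]\in\mcK\}$ form a nonzero invariant subsystem.
\end{lemma}

\begin{proof}
For $ab\neq e$ we have $P_{ab}\,\mu[a,v]=\mu[ab,H_{ba}v]=\pi(a)\mu[b,H_{ba}v]$, which shows
invariance.

Suppose that $K_a=0$ for all $a$. The orthogonal projection $Q$ onto $\mcK^\perp$ commutes with $\pi$
and $P$, and each map $v\mapsto Q\mu[a,v]$ is injective. As the $V_a$ are finite dimensional, there is
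$c>0$ with $\|Q\mu[a,v]\|\geq c\|\mu[a,v]\|$ for all $a$ and $v\in V_a$. By \eqref{eq:shadow} the same
inequality holds for every shadow. Since $Q\mu[x,v]$ lies in the range of $P_x$, the expansion
\eqref{eq:expand} of $f\in\mcH^\infty$ yields
\[
\|Qf\|^2=\sum_{|x|=n}\big\|Q\mu[x,f(x)]\big\|^2
\geq c^2\sum_{|x|=n}\big\|\mu[x,f(x)]\big\|^2=c^2\|f\|^2 .
\]
By continuity this holds on $\mcH$. Hence $\mcK=\ker Q=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
Choose mutually orthogonal irreducible invariant subsystems $W^1,\dots,W^k$ with $k\geq0$ as large as
possible; necessarily $k\leq\sum_a\dim V_a$. The orthogonal complement $\mcK$ of
$\mcH_{W^1}\oplus\dots\oplus\mcH_{W^k}$ is invariant under $\pi$ and $P$.

If $\mcK\neq0$, Lemma~\ref{lem:meet} provides a nonzero invariant subsystem $(K_a)$. It is orthogonal
to every $W^i$, because $B_a(v,w)=\langle\mu[a,v],\mu[a,w]\rangle$. A nonzero invariant subsystem of
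$(K_a)$ of least total dimension is irreducible, and this contradicts the choice of $k$. So
$\mcK=0$.
\end{proof}

\section{Stability Under Change of Generators}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
A representation constructed from a system indexed by $A'$ is a boundary representation with a core,
by Proposition~\ref{prop:core}. Neither notion refers to $A'$, so Proposition~\ref{prop:system}
realizes it by a system indexed by $A$. The reverse inclusion follows by symmetry.

Let $\theta\in\Aut(\Gamma)$ and let $\pi$ be constructed from a system indexed by $A$. The map
$f\mapsto f\circ\theta$ identifies $\pi\circ\theta$ with the representation constructed from the same
system reindexed by $\theta^{-1}(A)$. Lastly, a direct sum of systems indexed by $A$ gives the direct
sum of their representations.
\end{proof}

The estimate \eqref{eq:bound} controls the size of the new system.

\begin{example}
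We revisit the example of \cite[\S\,5]{IKS}. Here $\Gamma$ is free on two elements $a,b$, and $A'$
consists of $\alpha=a$, $\beta=ab$ and their inverses. Writing $C'$ for cones relative to $A'$, we
have
\begin{align*}
C(a)&=C'(\alpha)\sqcup C'(\beta), & C(b)&=C'(\alpha^{-1}\beta),\\
C(a^{-1})&=\{\alpha^{-1}\}\sqcup C'(\alpha^{-2})\sqcup C'(\alpha^{-1}\beta^{-1}), &
C(b^{-1})&=C'(\beta^{-1}).
\end{align*}
By \eqref{eq:bound}, a system of one dimensional spaces indexed by $A'$ turns into a system with
$\dim V_{a^{\pm1}}\leq2$ and $\dim V_{b^{\pm1}}\leq1$.
\end{example}

\section{Stability Under Restriction and Unitary Induction}

In view of Theorem~\ref{thm:4}, to prove Theorem~\ref{thm:3} it suffices in each case to supply the
projections and a core.

\subsection{Restriction}

\begin{proof}[Proof of Theorem~\ref{thm:3}\,(1)]
Let $(\pi,P,\mcH)$ be a boundary representation of $\Gamma$ with a core $E$. Write
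$\Gamma=\bigsqcup_{d\in D}\Gamma'd$, where $D$ is any set of coset representatives; it is finite.

If $S\in\mcA(\Gamma')$, then $SD\in\mcA(\Gamma)$. Indeed, given $g\in\Gamma$, write
$dg=h_d\,\sigma(d)$ with $h_d\in\Gamma'$ and $\sigma$ a permutation of $D$. Then
$SDg=\bigcup_dSh_d\,\sigma(d)$ differs by a finite set from $\bigcup_dS\sigma(d)=SD$.

The set $SD$ is the preimage of $S$ under the map $\Gamma\to\Gamma'$, $hd\mapsto h$, which is
finite-to-one and commutes with left translation by $\Gamma'$. Hence $P'(S):=P(SD)$ makes
$\pi|_{\Gamma'}$ a boundary representation of $\Gamma'$.

Put $E':=\sum_{d\in D}\pi(d)E$. This space is finite dimensional, and $\pi(\Gamma')E'$ has the same
span as $\pi(\Gamma)E$. If $h\in\Gamma'\setminus S$, then $hd\notin SD$, so that
\[
P'(S)\pi(h)\,\pi(d)v=P(SD)\pi(hd)v\in E_{SD}\qquad(d\in D,\ v\in E).
\]
Thus $E'_S\subseteq E_{SD}$, and $E'$ is a core.
\end{proof}

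\subsection{Unitary Induction}

\begin{proof}[Proof of Theorem~\ref{thm:3}\,(2)]
Let $(\pi',P',\mcH')$ be a boundary representation of $\Gamma'$ with a core $E'$, and write
$\Gamma=\bigsqcup_{u\in R}u\Gamma'$. The induced representation $\pi$ acts by left translation on the
space $\mcH$ of functions $F:\Gamma\to\mcH'$ with
\[
F(gh)=\pi'(h^{-1})F(g)\quad(g\in\Gamma,\ h\in\Gamma'),\qquad\sum_{u\in R}\|F(u)\|^2<\infty .
\]
For $S\in\mcA(\Gamma)$ and $g\in\Gamma$ put
\[
S_g:=g^{-1}S\cap\Gamma'\in\mcA(\Gamma'),\qquad\big(P(S)F\big)(g):=P'(S_g)F(g).
\]
Since $S_{gh}=h^{-1}S_g$ for $h\in\Gamma'$, the function $P(S)F$ belongs to $\mcH$. Properties (1) and
(2) of Definition~\ref{def:boundary} hold pointwise, and (3) follows from $(gS)_x=S_{g^{-1}x}$. So
$(\pi,P,\mcH)$ is a boundary representation.

Identify $\mcH'$ with the functions supported on $\Gamma'$ by means of $F\mapsto F(e)$. On this
subspace $\pi(h)=\pi'(h)$ for $h\in\Gamma'$, and $P(S)=P'(S\cap\Gamma')$. Let $E$ be $E'$ regarded as
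a subspace of $\mcH$. Its translates span a dense subspace, because
$\mcH=\bigoplus_{u\in R}\pi(u)\mcH'$. For $u\in R$, $h\in\Gamma'$ and $v\in E$,
\[
P(S)\pi(uh)v=\pi(u)P'(S_u)\pi'(h)v,
\]
and $uh\notin S$ exactly when $h\notin S_u$. Therefore
\[
E_S=\sum_{u\in R}\pi(u)E'_{S_u},
\]
and each term is finite dimensional. If the index is finite, this shows that $E$ is a core.

For arbitrary index, note that the term indexed by $u$ is zero when $S_u$ is $\emptyset$ or
$\Gamma'$. Otherwise $u\Gamma'$ meets both $S$ and its complement. If $A'$ is a finite symmetric
generating set of $\Gamma'$, this coset then contains some $x\notin S$ with $xa'\in S$ for some
$a'\in A'$, so it meets the finite set $\bigcup_{a'\in A'}(S\setminus Sa')$. Only finitely many cosets
do so, and $E$ is again a core.
\end{proof}

\begin{remark}\label{rem:dense}
The equivalences we have built also match the dense subspaces of multiplicative functions. In
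Proposition~\ref{prop:system}, $U\mcH_V^\infty$ is spanned by translates of the spaces $E_{C(a)}$,
contains $E$, and is invariant under $\pi$ and $P$. It is thus the smallest subspace that contains $E$
and is invariant under $\pi$ and $P$. Starting from the core of Proposition~\ref{prop:core}, this
subspace is the original $\mcH^\infty$ after a change of generators or a restriction, and it is the
algebraic sum $\sum_{u\in R}\pi(u)(\mcH')^\infty$ after induction.
\end{remark}

\begin{thebibliography}{IKS2}

\bibitem[BDZ]{BDZ}
B.~V.~R. Bhat, S.~Dey and J.~Zacharias, \emph{Minimal Cuntz--Krieger dilations and representations of
Cuntz--Krieger algebras}, arXiv:math/0505499.

\bibitem[BJ]{BJ}
O.~Bratteli and P.~E.~T. Jorgensen, \emph{Endomorphisms of $\mathcal{B}(\mathcal{H})$. II. Finitely
correlated states on $\mathcal{O}_n$}, J. Funct. Anal. \textbf{145} (1997), 323--373.

\bibitem[BR]{BR}
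J.~Berstel and C.~Reutenauer, \emph{Noncommutative rational series with applications}, Cambridge
University Press, 2011.

\bibitem[Co]{Co}
D.~E. Cohen, \emph{Groups of cohomological dimension one}, Lecture Notes in Mathematics, vol.~245,
Springer, 1972.

\bibitem[DKS]{DKS}
K.~R. Davidson, D.~W. Kribs and M.~E. Shpigel, \emph{Isometric dilations of non-commuting finite rank
$n$-tuples}, Canad. J. Math. \textbf{53} (2001), 506--545; arXiv:math/0411521.

\bibitem[DR]{DR}
G.~Duchamp and C.~Reutenauer, \emph{Un crit\`ere de rationalit\'e provenant de la g\'eom\'etrie non
commutative}, Invent. Math. \textbf{128} (1997), 613--622.

\bibitem[IKS1]{IKS}
A.~Iozzi, M.~G. Kuhn and T.~Steger, \emph{Stability properties of multiplicative representations of
the free group}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8699--8731. Our references are to the
2012 preprint, arXiv:1204.0942.

\bibitem[IKS2]{IKSv}
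A.~Iozzi, M.~G. Kuhn and T.~Steger, \emph{A new family of representations of virtually free groups},
arXiv:1112.4709.

\bibitem[KS]{KS}
M.~G. Kuhn and T.~Steger, \emph{Free group representations from vector-valued multiplicative
functions, I}, Israel J. Math. \textbf{144} (2004), 317--341.

\end{thebibliography}

\end{document}
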